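\documentclass[aps,amsmath,amssymb]{revtex4}
\usepackage{amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\RR}{{}^{*}\!RR}

\begin{document}
\title{\bf Chaos at every coupling and every spin for a scalar particle coupled to the Chern-Simons invariant in Kerr spacetime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a test scalar particle coupled to the Chern-Simons invariant has chaotic orbits around a Kerr black hole for every spin $0<a\le M$ and every coupling $\alpha\neq0$. Neither parameter is assumed to be small, and no exceptional values are excluded. For an open set of energies and angular momenta there is a transverse homoclinic orbit, and hence a horseshoe of bound timelike orbits in $r>3M$. It follows that no real-analytic constant of motion can replace the Carter constant. The proof continues the motion through spatial infinity and follows the separatrices from the marginally bound orbit to the photon orbit, where any fixed coupling is weak and the splitting can be computed in closed form.
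\end{abstract}
\maketitle

\section{Introduction}

A deterministic system is chaotic when its bounded orbits can separate exponentially and follow arbitrarily prescribed sequences of motions. Poincar\'e sections and Lyapunov indicators suggest such behavior but cannot establish it. The usual rigorous criterion is a transverse intersection of the stable and unstable manifolds of a periodic orbit, which produces a Smale horseshoe \cite{Smale,MoserBook}.

Kerr geodesics are integrable because of the Carter constant \cite{Carter}, so chaos around a Kerr black hole requires an additional interaction or a change of the geometry. Analytic studies of this question are mostly perturbative. Melnikov's method has been applied to small perturbations of the Schwarzschild and Kerr metrics \cite{Bombelli,Xue}. Recently, Ramond \cite{Ramond} showed that, at first order in a tidal quadrupole coupling, the Carter constant generically has no conserved deformation polynomial in the momenta, and found the accompanying chaos numerically.

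Chern-Simons gravity \cite{Jackiw,Alexander} supplies a parity-violating interaction of this kind. When the Chern-Simons invariant couples to the square of a scalar field \cite{Gao}, it acts as a position-dependent mass. Zhou, Chen and Jing \cite{Zhou} derived the corresponding particle Hamiltonian and found chaotic orbits numerically. From a computed homoclinic tangle at one value of the coupling, they inferred that chaos is present whenever the coupling is nonzero. Numerical evidence was later obtained for the same interaction around a dilaton-axion black hole \cite{Zhang}, and for a conformal Kerr metric whose conformal factor depends on the Chern-Simons invariant \cite{Lu}. To our knowledge, chaos in the model of Ref.~\cite{Zhou} has not been proved for any value of the parameters.

In this paper we prove it for all nonzero couplings and all nonzero spins, including the extremal one. The difficulty is that bound orbits provide no small parameter when the coupling $\alpha$ is of order one or larger. At energy $E$ the effective coupling is $\alpha/E^2$, but orbits with $E>1$ escape. In the variable $u=1/r$, however, an escaping orbit passes through $u=0$, turns at negative $u$ and comes back. We show that if the separatrices coincided for bound energies near $E=1$, after any number of revolutions, they would coincide in this extended system up to $E=\infty$. An explicit integral rules this out.

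Several ingredients have earlier sources. Analytic continuation between scattering and bound orbits is the basis of the boundary-to-bound correspondence \cite{Kalin,Gonzo}. Xia \cite{Xia} used analyticity in a parameter to carry a Melnikov calculation beyond its perturbative range, with exceptional parameter values left over. The area and spiralling arguments near a saddle-center go back to Conley and McGehee \cite{Conley,McGehee}. De Paulo and Salom\~ao \cite{dePaulo} proved positive entropy in such a setting on the assumption that the separatrices do not coincide. Our main task is to exclude that coincidence at arbitrary coupling.

In Sect.~II we extend the equations of motion through infinity and establish the global shape of the effective potential. In Sect.~III we construct a Poincar\'e section, compute the splitting at high energy and prove the existence of chaos. Sect.~IV is a summary.

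\section{Motion of the coupled particle and its continuation through infinity}

The particle has unit mass and obeys \cite{Zhou}
\begin{equation}\label{H}
\mathcal H=\frac12g^{\mu\nu}p_\mu p_\nu-\alpha\,\RR=-\frac12,\qquad
\RR=\frac{96aM^2rx\,(3r^2-a^2x^2)(r^2-3a^2x^2)}{\rho^{12}},
\end{equation}
where $g_{\mu\nu}$ is the Kerr metric in Boyer-Lindquist coordinates, $x=\cos\theta$ and $\rho^2=r^2+a^2x^2$. The energy $E=-p_t$ and the angular momentum $L=p_\phi$ are conserved. We set $M=1$ and fix $0<a\le1$. The reflection $\theta\to\pi-\theta$ reverses the sign of $\alpha$, so we may also fix $\alpha>0$.

We consider retrograde orbits and put
\begin{equation}
u=\frac1r,\qquad s=\frac1{E^2},\qquad \Lambda=-\frac LE,\qquad \ell=\Lambda+a,\qquad D=1-2u+a^2u^2 .
\end{equation}
Divide the momenta by $E$, and let a prime on a dynamical variable denote the derivative with respect to the Mino time $\lambda$ \cite{Mino}, where $d\tau=\rho^2d\lambda/E$ and $\tau$ is the evolution parameter of $\mathcal H$. The motion in $(u,\theta)$ is then the flow on the zero level of
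\begin{equation}\label{G}
G=\frac{\rho^2}{E^2}\Big(\mathcal H+\frac12\Big)=\frac12\big(Du^2p_u^2+p_\theta^2+W\big),\qquad W=\Theta(x)-U(u)-F(u,x),
\end{equation}
with
\begin{gather}
\Theta=\ell^2+\frac{\Lambda^2x^2}{1-x^2}-(1-s)a^2x^2,\qquad
U=\frac{(1+a\ell u^2)^2}{u^2D}-\frac{s}{u^2},\\
F=96\,\alpha s\,u^4h(axu),\qquad h(v)=\frac{2v(3-v^2)(1-3v^2)}{(1+v^2)^5}.
\end{gather}
Let $K=\theta'^2+\Theta$, which is the rescaled Carter constant when $F=0$, and define
\begin{equation}\label{R}
R(u,\theta,\theta')=(1+a\ell u^2)^2-D\,[s+(K-F)u^2]=-Du^2(W+\theta'^2).
\end{equation}
Hamilton's equations become
\begin{equation}\label{eom}
u''=\frac12\partial_uR,\qquad \theta''=\frac12\partial_\theta(F-\Theta),\qquad u'^2=R,
\end{equation}
and they imply $K'=\theta'\partial_\theta F$.

Equations (\ref{eom}) are analytic for $|u|<1/2$, including $u=0$, and are analytic in $s$, including $s=0$. We use them as the definition of the extended system. Its first two equations preserve the volume $du\,du'\,d\theta\,d\theta'$ and the function $u'^2-R$, and are reversible under $(u',\theta')\to(-u',-\theta')$. At $u=0$ we have
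\begin{equation}\label{inf}
u'^2=1-s,\qquad u''=s .
\end{equation}
Thus a bound orbit ($s>1$) never reaches $u=0$. Negative values of $u$ are only a device of the proof.

For the rest of this section $0\le s\le1$ and $\Lambda\ge2$. The function $\Theta$ is even and strictly convex in $x$, and $\Theta\ge\ell^2$. Since $D=(1-r_+u)(1-r_-u)$ with horizon radii $0<r_\pm<2$, we have for $0<|u|\le1/3$
\begin{equation}\label{U}
U=\frac{1-s}{u^2}+\frac2u+\sum_{n\ge0}d_nu^n,\qquad d_n>0,\qquad d_0=4-a^2+2a\ell .
\end{equation}
The interaction $F$ is odd in $x$, satisfies $F(-u,-x)=F(u,x)$, and has the expansion $F=576\,\alpha s\,a x u^5[1+O(x^2u^2)]$. With $\zeta=v^2$,
\begin{equation}
\frac{d^2(v^4h)}{dv^2}=\frac{12v^3(10-105\zeta+161\zeta^2-43\zeta^3+\zeta^4)}{(1+\zeta)^7},\qquad
\frac{d^2h}{dv^2}=-\frac{20v(15-91\zeta+77\zeta^2-9\zeta^3)}{(1+\zeta)^7}.
\end{equation}
On $0\le\zeta\le1/9$ the first polynomial decreases to $1720/6561$, and the second is at least $15-91/9$. Both are positive. Consequently, on the rectangle $\mathcal Q=\{0<u\le1/3,\ 0\le x<1\}$,
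\begin{equation}\label{conv}
F,\ F_u,\ F_{uu}\ge0,\qquad F_{xx}\le0,\qquad W_{uu}<0<W_{xx}.
\end{equation}
These signs hold for every size of $\alpha$. They allow us to control the unstable circular orbit without perturbation theory.

\begin{lemma}\label{saddle}
For each $s\in[0,1]$ there is a value $\Lambda_c(s)>2$ for which $W$ has a nondegenerate saddle point $(u_c,x_c)\in\mathcal Q$ with $W=0$ and $u_c<1/3$. The functions $\Lambda_c$, $u_c$ and $x_c$ are analytic near $[0,1]$, and $x_c(0)=0$.
\end{lemma}

\begin{proof}
Let $\Lambda>2$. At $u=1/3$ the logarithmic derivative of the first term of $U$ equals
\[
\frac{36a(\Lambda-2a)}{(9+a\ell)(3+a^2)}>0 .
\]
Hence $W_u(1/3,x)<0$ for $x\ge0$. Also $W\to-\infty$ as $u\to0^+$. By (\ref{conv}), the maximum $w(x)=\max_{0<u\le1/3}W(u,x)$ is attained at a unique interior point, and $w$ is strictly convex on $[0,1)$. It tends to $+\infty$ as $x\to1$, and its derivative at $x=0$ is $-F_x\le0$. Its minimum $w_*$ is therefore attained at a critical point of $W$, which has $x=0$ if $s=0$. By (\ref{conv}) this critical point is unique in $\mathcal Q$ and has negative Hessian determinant. It depends continuously, and hence analytically, on $(s,\Lambda)$.

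On $\mathcal Q$ we have
\begin{equation}\label{WL}
\partial_\Lambda W\ge\frac2D\,[\Lambda(1-2u)-2au]>0,
\end{equation}
so $\partial_\Lambda w_*>0$. On the equator,
\begin{equation}\label{eq}
-u^2D\,W(u,0)=1-s+2su-[\Lambda^2-(1-s)a^2]u^2+2\ell^2u^3 .
\end{equation}
At $\Lambda=2$ the right side exceeds $(1-s)(1-4u^2)+2su(1-2u)>0$. Thus $w_*\le w(0)<0$ for $\Lambda$ close to $2$. On the other hand,
\[
w_*\ge\ell^2-\frac{(9+a\ell)^2}{3+a^2}-\sup_{\mathcal Q}F\longrightarrow+\infty\qquad(\Lambda\to\infty).
\]
So $w_*$ has exactly one zero $\Lambda_c(s)$, and the implicit function theorem gives analyticity.
\end{proof}

The saddle point represents an unstable circular orbit, displaced from the equatorial plane when $s>0$. It is marginally bound at $s=1$ and is the retrograde photon orbit at $s=0$.

\begin{lemma}\label{barrier}
Let $\Lambda=\Lambda_c(s)$.

(i) $W(u_c,x)>0$ for all $x\ne x_c$, and $W(-u_c,x)>0$ for all $x$.

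(ii) $\partial_u(uW)>0$ at every point with $0<|u|<u_c$ and $W\le0$.
\end{lemma}

\begin{proof}
For $x\ge0$, the first inequality in (i) follows from strict convexity in $x$. For $x<0$ we have $F\le0$, so $W(u_c,x)>W(u_c,0)\ge0$. By (\ref{U}), for $u>0$,
\begin{equation}\label{mirror}
W(-u,-x)=W(u,x)+\frac{Z(u)}u,\qquad Z(u)=4+2\sum_{n\ \rm odd}d_nu^{n+1}.
\end{equation}
Since $Z>0$, the second inequality in (i) follows.

For (ii), put $V=uW$ and first take $u>0$ and $x\ge0$. By (\ref{U}) and (\ref{conv}), $V$ is strictly concave in $u$. Since $V(u,x)\le0\le V(u_c,x)$, we get $V_u(u,x)>0$. If $u>0$ and $x<0$, then $W(u,0)\le W(u,x)\le0$, and
\[
V_u(u,x)=V_u(u,0)+\Theta(x)-\Theta(0)-\partial_u(uF)>0 .
\]
Finally, $W(-u,-x)\le0$ implies $W(u,x)<0$ by (\ref{mirror}), and the same identity gives $V_u(-u,-x)=V_u(u,x)+dZ/du>0$.
\end{proof}

At a turning point with $u\neq0$, Eqs.~(\ref{R}) and (\ref{eom}) give
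\begin{equation}\label{turn}
W=-\theta'^2\le0,\qquad u''=-\frac12Du\,[\partial_u(uW)-W].
\end{equation}
Together with (\ref{inf}), this shows that all turning points with $|u|<u_c$ are nondegenerate. They are maxima of $u$ when $u>0$ and minima when $u\le0$. We also need to know that turning points keep occurring.

\begin{lemma}\label{osc}
Fix $s\in[0,1]$ and $\Lambda>2$, and consider orbits in $|u|\le1/3$.

(i) An orbit can be continued as long as it stays in this region.

(ii) If $K$ is large enough at some time, then $u$ has a maximum and a minimum within time $4\pi/\sqrt K$ in each time direction. During this time $u=O(K^{-1/2})$ and $K$ changes by less than $1$.

(iii) Let $\mathcal Y$ be a closed subset of this region of phase space on which $u'=0$ implies $u''\ne0$. No orbit stays in $\mathcal Y$ for all large $\lambda$ with $u$ monotone.
\end{lemma}

\begin{proof}
Put $J=\sqrt K$. From $K'=\theta'\partial_\theta F$ and $|\theta'|\le J$ we obtain $J'=O(|u|^5)$. A bound on $K$ bounds both velocities and keeps $\theta$ away from the poles. This proves (i).

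For (ii), let
\[
X=u',\qquad Y=Ju-\frac sJ,\qquad A^2=1-s+\frac{s^2}{J^2}.
\]
The constraint reads $u'^2=1-s+2su-KDu^2+O(u^2)$, and $D\ge1/3$. For large $K$ it gives $Ku^2/4\le1-s+2s|u|$, so $|u|\le10A/J$. Substituting this into the constraint and into $u''=s-Ku+O(|u|+Ku^2)$, we find
\[
X^2+Y^2=A^2[1+O(J^{-1})],\qquad X'=-JY+O(A),\qquad Y'=JX+O(A).
\]
The vector $(X,Y)$ therefore rotates at the rate $J+O(1)$, while $J'=O(J^{-5})$. This proves (ii).

In (iii), the case $K\to\infty$ is excluded by (ii). Otherwise the orbit has a limit point in $\mathcal Y$. If $u$ is monotone, it is constant along the orbit through that limit point. There $u'=u''=0$, a contradiction.
\end{proof}

\section{Chaotic motion of the coupled particle for arbitrary coupling and spin}

We now lower the angular momentum slightly below its critical value,
\begin{equation}\label{delta}
\Lambda=\Lambda_c(s)-\delta,\qquad\delta>0,
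\end{equation}
which opens a narrow neck in the potential barrier. Our result is the following.

\begin{theorem}
Let $0<a\le M$ and $\alpha\ne0$. There is $\delta_0>0$, and for each $\delta\in(0,\delta_0)$ there is $\varepsilon(\delta)>0$, with the following property. If $1<E^{-2}<1+\varepsilon(\delta)$ and $\Lambda$ is given by (\ref{delta}), the flow of (\ref{H}) in $(r,\theta,p_r,p_\theta)$ has a hyperbolic periodic orbit with a transverse homoclinic orbit. In particular:

(a) For a nonempty open set of $(E,L)$ with $E<1$, this flow has a compact hyperbolic invariant set on which a return map is conjugate to the full shift on two symbols. This set has positive topological entropy, and its orbits are bound, timelike and contained in $r>3M$.

(b) On the component of the mass shell containing these orbits, every real-analytic constant of motion $Q$ that is independent of $t$ and $\phi$ satisfies $dQ\wedge dE\wedge dL=0$.
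\end{theorem}

For $a\alpha=0$ the motion is geodesic and integrable, so the condition $a\alpha\neq0$ is sharp. We first study the extended system for $0\le s\le1$ and pass to $s>1$ at the end.

\subsection{Poincar\'e section}

The saddle of $W$ is an equilibrium of $G$ with exponents $\pm\kappa_0$ and $\pm i\omega_0$, where $\kappa_0,\omega_0>0$. We use the theorem of Moser and R\"ussmann \cite{Moser58,Russmann}: near such an equilibrium of an analytic Hamiltonian with two degrees of freedom, there are analytic canonical coordinates $(\xi,\eta,q,p)$ in which the Hamiltonian depends only on $\xi\eta$ and $I=(q^2+p^2)/2$. Its construction has no small divisors. The coordinates can thus be taken locally analytic in $(s,\delta)$, on a neighborhood of fixed size. Since $[0,1]$ is compact, the small constants below can be chosen independently of $s$.

The real eigenvectors have nonzero $u$ components, because $W_{\theta\theta}>0$. We choose the signs of $\xi$ and $\eta$ so that both positive half-axes point toward smaller $u$. With $\varphi$ a polar angle in the $(q,p)$ plane,
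\begin{equation}\label{nf}
\xi'=\kappa\xi,\quad\eta'=-\kappa\eta,\quad I'=0,\quad\varphi'=\omega,\qquad
G=\frac{w_*}2-\kappa_0\xi\eta+\omega_0I+\dots,
\end{equation}
where $\kappa$ and $\omega$ are positive analytic functions of $\xi\eta$ and $I$. The sign of the $\xi\eta$ term is fixed by reversibility: the sum of the unstable eigenvector and its time reverse is a displacement with zero momentum along which $W$ decreases.

On $G=0$ we can solve for $\xi\eta=N(I)$, with $dN/dI>0$. For $\delta>0$ we have $w_*<0$, so $N$ has a simple zero $I_0>0$, which tends to zero with $\delta$. The circle $\xi=\eta=0$, $I=I_0$ is a hyperbolic periodic orbit $\Gamma$. It is the only orbit on $G=0$ that stays near the equilibrium, so it is invariant under time reversal.

Fix a small $d>0$, and then much smaller $d_1>0$ and $I_1\ll d^2$. On $G=0$ define
\[
S_+=\{\xi=d,\ I\le I_1\},\qquad S_-=\{\eta=d,\ I\le I_1\},\qquad
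\mathcal N=\{|\xi|,|\eta|<d_1,\ I<I_1\}.
\]
The discs $S_\pm$ lie in $u<u_c$. An orbit leaving $\overline{\mathcal N}$ through $\xi=-d$, or in the past through $\eta=-d$, reaches $u>u_c$. For sufficiently small $\delta\ge0$ we have $I_0<I_1$ and the following two properties.
\begin{itemize}
\item[(P1)] No orbit meets $u=-u_c$, and orbits meet $u=u_c$ only inside $\mathcal N$.
\item[(P2)] Outside $\mathcal N$, every turning point with $|u|\le u_c$ is nondegenerate. It is a maximum of $u$ if $u>0$ and a minimum if $u\le0$.
\end{itemize}
Away from $u=0$ these follow from Lemma \ref{barrier} and (\ref{turn}) by compactness. Near $u=0$ we use (\ref{inf}) and the uniform estimate $\partial_u(uW)\ge\ell^2-d_0+O(u)=\Lambda^2-4+O(u)>0$.

Our Poincar\'e section consists of the minima of $u$:
\[
\Sigma=\{u'=0,\ -u_c<u\le0\}.
\]
It is parametrized analytically by $(\theta,\theta')\in(0,\pi)\times\mathbb R$. Indeed, for $u<0$ we have $W_u<0$ wherever $W\le0$. If $s<1$, then $W>0$ at $u=-u_c$ and $W\to-\infty$ as $u\to0^-$, so $W=-\theta'^2$ has exactly one solution. If $s=1$, then $W\to+\infty$ as $u\to0^-$, so only $u=0$ is possible. In both cases $\partial_uR=2u''>0$ on $\Sigma$. The flux of the invariant volume through $\Sigma$ is
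\begin{equation}\label{flux}
\frac{u''}{\partial_uR}\,d\theta\,d\theta'=\frac12\,d\theta\,d\theta',
\end{equation}
so return maps preserve the area $d\theta\,d\theta'$.

At $\delta=0$, the unstable branch $\xi>0$ of the equilibrium starts with $u'<0$. By Lemma \ref{osc}(iii) it reaches a turning point, which is a minimum and thus lies on $\Sigma$. Denote this point by $(\theta,\theta')=(\theta_0(s),b(s))$. The stable branch meets $\Sigma$ at $(\theta_0(s),-b(s))$. By transversality, for small $I_1$ and $\delta$, the forward flow from $S_+$ and the backward flow from $S_-$ define analytic embeddings $\psi_\pm:S_\pm\to\Sigma$ by first intersection. For $\delta>0$ put
\[
B_\pm=\psi_\pm(\{I<I_0\}),\qquad C_\pm=\partial B_\pm .
\]
The analytic Jordan curves $C_+$ and $C_-$ are the first intersections with $\Sigma$ of the outer branches of the unstable and stable manifolds of $\Gamma$. They depend analytically on $s$. Time reversal exchanges them, so $B_+$ and $B_-$ have equal areas. Through $\psi_\pm$ we use $(I,\varphi)$ as coordinates near $C_\pm$.

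\begin{lemma}\label{return}
The first-return map $P$ is an analytic area-preserving diffeomorphism from $\Sigma\setminus\overline B_-$ onto $\Sigma\setminus\overline B_+$. It maps an analytic arc outside $\overline B_-$ that ends on $C_-$ to a spiral accumulating on every point of $C_+$. Near its end, this spiral crosses transversally, infinitely often, every analytic arc outside $\overline B_+$ that ends on $C_+$.
\end{lemma}

\begin{proof}
By (\ref{nf}), a point of $S_-$ with $I>I_0$ flows to $S_+$. In the coordinates above,
\begin{equation}\label{twist}
P(I,\varphi)=\Big(I,\ \varphi+\frac\omega\kappa\ln\frac{d^2}{N(I)}\Big),\qquad I_0<I\le I_1 .
\end{equation}

Now start at a point of $\Sigma\setminus\psi_-(S_-)$. Suppose that its orbit meets $\overline{\mathcal N}$ before returning to $\Sigma$, and consider the first such time. By (P1) the orbit has stayed in $|u|<u_c$ until then, which excludes $\eta<0$. The case $\eta=0$ is impossible, since the past orbit would stay near the equilibrium. If $\eta>0$, the orbit has crossed $S_-$, contrary to the choice of the starting point. The orbit therefore avoids $\overline{\mathcal N}$. By (P1), (P2) and Lemma \ref{osc}(iii), it passes through a maximum of $u$ and then a minimum, which is its return to $\Sigma$. The return point is not in $\overline B_+$, because past orbits of $\overline B_+$ converge to $\Gamma$ or reach $u>u_c$ before meeting $\Sigma$ again. Time reversal supplies the inverse of $P$, and (\ref{flux}) gives area preservation.

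On an analytic arc with parameter $t\ge0$ that ends on $C_\pm$ from outside, $I-I_0=t^k[c+O(t)]$ with $c>0$ and $k\ge1$. Near its end the arc is thus a graph $\varphi=f(\sigma)$ over $\sigma=-\ln(I-I_0)$, with $df/d\sigma\to0$ as $\sigma\to\infty$. By (\ref{twist}), the image of such a graph has $d\varphi/d\sigma\to\omega/\kappa>0$. It accumulates on all of $C_+$. The difference between its angle and that of any second graph of the first kind increases to infinity, eventually with positive derivative. Each passage through a multiple of $2\pi$ is a transverse crossing.
\end{proof}

\subsection{Homoclinic intersections}

\begin{lemma}\label{tangle}
Suppose that $P^n$, $n\ge0$, is defined near $\overline B_+$, and that $P^n(\overline B_+)$ meets $\overline B_-$ without being equal to it. Then $\Gamma$ has a transverse homoclinic orbit.
\end{lemma}

\begin{proof}
The two closed discs have equal areas, so neither contains the other. Their boundaries are distinct analytic Jordan curves, which meet in a finite nonempty set. Hence $P^n(C_+)$ contains an analytic arc outside $\overline B_-$ ending on $C_-$. Likewise, $C_-$ contains an arc outside $P^n(\overline B_+)$ ending on $P^n(C_+)$. Apply $P$ to the first arc and $P^{-n}$ to a short end of the second. The resulting curves lie in the unstable and stable manifolds of $\Gamma$, respectively, and cross transversally by Lemma \ref{return}.
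\end{proof}

The discs do meet at the marginally bound energy, although $\Sigma$ has infinite area.

\begin{lemma}\label{recur}
For $s=1$ there is $n\ge0$ such that $P^n(\overline B_+)$ meets $\overline B_-$.
\end{lemma}

\begin{proof}
Otherwise all the sets $P^n(B_+)$ are defined. They are pairwise disjoint, because $P$ is injective and its range avoids $B_+$. At $s=1$ we have $K=\theta'^2+\ell^2+\Lambda^2\cot^2\theta$, so
\[
{\rm area}\{K\le k\}=2\pi\big(\sqrt{k-\ell^2+\Lambda^2}-\Lambda\big).
\]
Take $k$ large, with $B_+\subset\{K\le k\}$. The points of $B_+$ that stay in $\{K\le k\}$ forever form a set of zero area, since its iterates are disjoint. For every other point, the first iterate with $K>k$ lies in the band $k<K\le k+1$, by Lemma \ref{osc}(ii) applied backward. This first-exit map is injective and preserves area. Thus the area of $B_+$ is at most that of the band, which tends to zero as $k\to\infty$. This is a contradiction.
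\end{proof}

The only remaining obstruction to chaos is an exact coincidence of the separatrices. For fixed $\delta$ we define
\begin{equation}
\mathcal C_n=\big\{s\in[0,1]:\ P^j(\overline B_+)\cap\overline B_-=\emptyset\ \text{ for }0\le j<n,\quad P^n(B_+)=B_-\big\}.
\end{equation}
We shall show that every $\mathcal C_n$ is finite.

\subsection{Splitting at high energy}

\begin{lemma}\label{split}
If $\delta>0$ is small enough, then $\mathcal C_n\ne[0,1]$ for every $n\ge0$.
\end{lemma}

\begin{proof}
At $s=0$ the function $K$ is conserved. Both $C_+$ and $C_-$ lie in the level set of $K$ on $\Sigma$ determined by $\Gamma$, which is a single closed curve. Hence $B_+=B_-$, and $0\notin\mathcal C_n$ for $n\ge1$.

To treat $n=0$, we compute $b(s)$, which was defined at $\delta=0$. At $s=0$ the unstable branch is equatorial. By (\ref{eq}) it satisfies
\[
u'^2=1-\nu^2u^2+2\ell^2u^3,\qquad\nu^2=\Lambda_c(0)^2-a^2 .
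\]
The double root obeys $\nu^2=3\ell^2u_c$ and $\ell^2u_c^3=1$. The solution that reaches $\Sigma$ at $\lambda=0$ is
\begin{equation}\label{hom}
u_0(\lambda)=u_c\Big(1-\frac32\,{\rm sech}^2\frac{\nu\lambda}2\Big).
\end{equation}
The unstable branch depends analytically on $s$. Writing $\pi/2-\theta=s\,y+O(s^2)$ in (\ref{eom}), we obtain
\[
y''+\nu^2y=288\,\alpha a\,u_0^5,
\]
with $y\to288\alpha a u_c^5/\nu^2$ and $y'\to0$ as $\lambda\to-\infty$. Therefore
\begin{equation}\label{mel}
y'(0)=288\,\alpha a\int_{-\infty}^0(u_0^5-u_c^5)\cos\nu\lambda\,d\lambda=\frac{288\,\alpha a\,u_c^5}{\nu}\,\mathcal M,\qquad
\mathcal M=\int_{-\infty}^\infty\Big[\Big(1-\frac32{\rm sech}^2t\Big)^5-1\Big]\cos2t\,dt .
\end{equation}
The spin has dropped out of $\mathcal M$. Let $T_k=\int_{-\infty}^\infty{\rm sech}^{2k}t\,\cos2t\,dt$, so that $T_1=2\pi/\sinh\pi$. The identity
\[
\frac{d^2}{dt^2}{\rm sech}^{2k}t=4k^2{\rm sech}^{2k}t-2k(2k+1){\rm sech}^{2k+2}t
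\]
gives $T_{k+1}=2(1+k^2)T_k/[k(2k+1)]$. Thus $T_2=T_3=\frac43T_1$, $T_4=\frac{80}{63}T_1$ and $T_5=\frac{680}{567}T_1$, and
\begin{equation}
\mathcal M=\Big(-\frac{15}2+30-45+\frac{225}7-\frac{255}{28}\Big)T_1=\frac{15\pi}{14\sinh\pi}.
\end{equation}
The arrival time at $\Sigma$ shifts by $O(s)$, which changes $\theta'$ only at order $s^2$. We conclude that
\begin{equation}\label{b}
b(s)=-\frac{2160\,\pi}{7\sinh\pi}\,\frac{\alpha a\,u_c^5}{\nu}\,s+O(s^2),
\end{equation}
with $u_c$ evaluated at $s=0$.

Choose $s_0\in(0,1)$ with $b(s_0)\ne0$. As $\delta\to0$, the discs $\overline B_\pm$ at $s_0$ shrink to the distinct points $(\theta_0,\pm b)$. Hence $s_0\notin\mathcal C_0$ for small $\delta$.
\end{proof}

\subsection{Continuation in the energy}

From now on $\delta_0$ is small enough for all the preceding statements, and $\delta\in(0,\delta_0)$ is fixed. A coincidence with $n\ge1$ could conceivably cease to exist as $s$ varies, through an intermediate disc running into $B_-$. The next lemma shows that this cannot happen.

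\begin{lemma}\label{closed}
Each set $\mathcal C_n$ is closed.
\end{lemma}

\begin{proof}
Let $s$ be a limit of points of $\mathcal C_n$. All objects below are taken at $s$.

We first consider the open discs. Suppose that $P^j$ is defined on $B_+$ for some $j<n$. If the open set $P^j(B_+)$ met $\overline B_-$, it would meet $B_-$. This would persist for nearby parameters, which is impossible on $\mathcal C_n$. By induction, $B_j=P^j(B_+)$ is defined for $j\le n$ and avoids $\overline B_-$ for $j<n$. By continuity $B_n\subset\overline B_-$, and $B_n\subset B_-$ because $B_n$ is open. The same argument for $P^{-1}$ gives $B_n=B_-$.

It remains to show that $\overline B_j$ avoids $C_-$ for $j<n$. Suppose not, and take the least $j<n$ for which they meet. Then $\overline B_j=P^j(\overline B_+)$ has an analytic boundary, which touches $C_-$ at finitely many points. There is an analytic arc in $B_j$ ending on $C_-$, and another outside $\overline B_j\cup\overline B_-$ ending on $C_-$. Applying Lemma \ref{return} to both arcs gives:
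\begin{itemize}
\item[$(*)$] Every point of $C_+$ is a limit of points of $B_{j+1}$, and also a limit of points outside $\overline B_+\cup B_{j+1}$.
\end{itemize}

Put $l=n-j-1$. Points of $B_{j+1}$ first enter $\overline B_-$ after exactly $l$ iterations. By $(*)$ and continuity, every point of $C_+$ enters $\overline B_-$ after at most $l$ iterations. Let $k\le l$ be the largest first-entrance time on $C_+$. Avoiding $\overline B_-$ for the iterates $0,\dots,k-1$ is an open condition. The value $k$ is therefore attained on an open arc $\gamma\subset C_+$, and $P^k$ is a diffeomorphism near $\gamma$.

Since $k<n$, the inner side of $\gamma$ is mapped into $B_k$, which lies outside $\overline B_-$. Hence $P^k(\gamma)\subset C_-$, and locally the outer side of $\gamma$ is mapped into $B_-$. By $(*)$ this outer side contains points of $B_{j+1}$, so $k=l$. But then the whole local outer side lies in $P^{-l}(B_-)=B_{j+1}$, contrary to the second part of $(*)$.
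\end{proof}

Near any $s_*\in\mathcal C_n$, the disjointness conditions in the definition of $\mathcal C_n$ persist. The curve $P^n(C_+)$ is then a graph over $C_-$, with a gap that is jointly analytic in $\varphi$ and $s$. This gives the alternative:
\begin{itemize}
\item[(A)] The gap vanishes identically in $\varphi$ either for all $s$ near $s_*$, or for no $s\ne s_*$ near $s_*$.
\end{itemize}
By Lemma \ref{closed} and (A), the set of accumulation points of $\mathcal C_n$ is both closed and open in $[0,1]$. By Lemma \ref{split} it is empty. Thus every $\mathcal C_n$ is finite.

\subsection{Bound chaotic orbits}

\begin{proof}[Proof of the Theorem]
At $s=1$, let $n$ be the least integer given by Lemma \ref{recur}. The orbit $\Gamma$, the discs $B_\pm$, formula (\ref{twist}) and the map $P^n$ near $\overline B_+$ involve only the normal form and finite transverse passages. They therefore continue analytically to $s$ slightly greater than $1$. Areas are still preserved, so Lemma \ref{tangle} and the alternative (A) apply there as well.

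If $1\notin\mathcal C_n$, Lemma \ref{tangle} gives a transverse homoclinic orbit at $s=1$, and it persists for $1<s<1+\varepsilon$. If $1\in\mathcal C_n$, then the finiteness of $\mathcal C_n$ and (A) show that $P^n(B_+)\ne B_-$ for $1<s<1+\varepsilon$. These discs still overlap by continuity, so Lemma \ref{tangle} again gives a transverse homoclinic orbit.

For $s>1$ the orbit cannot reach $u=0$, by (\ref{inf}). Its closure is compact and lies in $0<u<1/3$. It is thus an orbit of the original system (\ref{H}), with $r$ bounded and greater than $3M$.

To see that it is timelike, we need $2\alpha\,\RR=F/(s\rho^2)<1$. Only points with $F>0$ matter. Take $s=1$ and $\delta=0$, and consider points with $0<u\le u_c$ and $W\le0$. There $W_u\ge0$ by Lemma \ref{barrier}, so (\ref{U}) and (\ref{conv}) give
\[
F\le uF_u\le-u\frac{dU}{du}<\frac2u,\qquad\text{and hence}\qquad\frac F{\rho^2}\le Fu^2<\frac23 .
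\]
Since $Fu^2\to0$ uniformly as $u\to0$, compactness shows that $F/(s\rho^2)<1$ along the homoclinic orbit when $d$, $\delta_0$ and $\varepsilon$ are small enough.

A transverse homoclinic orbit persists under small changes of $(E,L)$. By the Smale-Birkhoff theorem \cite{Smale,MoserBook}, every neighborhood of its closure contains a compact hyperbolic invariant set on which a return map is conjugate to the full two-shift. The ratio $d\tau/d\lambda$ is positive and bounded on this set, so the entropy is also positive in the time $\tau$. This proves (a).

An analytic map of a surface with a transverse homoclinic point has no nonconstant analytic first integral on a connected domain containing the homoclinic orbit and its fixed point (Ref.~\cite{MoserBook}, Chap.~III). Hence, for an open set of $(E,L)$, the function $Q$ is constant near $\Gamma$ on the reduced energy surface. So $dQ\wedge dE\wedge dL$ vanishes on an open subset of the mass shell, and by analyticity on the whole component. This proves (b).
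\end{proof}

\section{Summary}

We have proved that a scalar particle coupled to the Chern-Simons invariant has bound, timelike, chaotic orbits around every rotating Kerr black hole, for every nonzero coupling. This establishes the statement inferred numerically in Ref.~\cite{Zhou}, over the whole range of spin and coupling. It also excludes every real-analytic replacement for the Carter constant, and in particular every replacement polynomial in the momenta with analytic coefficients. The argument rests on the convexity properties (\ref{conv}), which hold at any coupling, on the persistence of a separatrix coincidence under changes of the energy, and on the nonzero integral $\mathcal M=15\pi/(14\sinh\pi)$ at the photon orbit.

The horseshoes found here consist of retrograde orbits with $(E,L)$ close to the values of the marginally bound circular orbit. The theorem concerns the test-particle Hamiltonian (\ref{H}). It does not estimate the width of the chaotic layer, and it does not cover the particular prograde orbits computed in Ref.~\cite{Zhou}.

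\end{document}
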